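\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\poly}{poly}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\title[Cayley graphs over an abelian group of order $4p$]
{An elementary approach to recognition and isomorphism of Cayley graphs
over an abelian group of order $4p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nedela and Ponomarenko proved that the Cayley representations of a graph over an
abelian group of order $4p$, with $p$ prime, can be found in polynomial time.
We give a short self-contained proof, in which color refinement is the only
subroutine. The proof works for abelian groups of order $kp$ for every fixed~$k$.
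\end{abstract}

\maketitle

\section{Introduction}

A \emph{Cayley representation} of a graph $X$ over a finite group $G$ is an
isomorphism of $X$ onto some Cayley graph $\Cay(G,S)$. Representations with images
$\Cay(G,S)$ and $\Cay(G,S')$ are called \emph{equivalent} when an automorphism of
$G$ takes $S$ to $S'$. We study two problems from~\cite{NP}. In both of them a group
is specified by its multiplication table, and a graph is an arbitrary binary
relation on a finite set.\medskip

\noindent\textbf{Problem CRG.} \emph{For a group $G$ and a graph $X$, output one
member of each equivalence class of Cayley representations of $X$ over~$G$.}\medskip

\noindent\textbf{Problem CGI.} \emph{For a group $G$, a Cayley graph $Y$ over $G$,
and any graph $X$, decide whether $X\cong Y$.}\medskip

The first problem includes the recognition of Cayley graphs over $G$, since its
output is nonempty exactly when $X$ is isomorphic to one of them.

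Polynomial-time recognition algorithms were given by Muzychuk and
Tinhofer~\cite{MT} for groups of prime order, and by Evdokimov and
Ponomarenko~\cite{EP} for all cyclic groups. Nedela and Ponomarenko then obtained
the following result \cite[Theorem~1.1]{NP}.

\begin{theorem}\label{t:4p}
The Problems CRG and CGI admit algorithms of running time $\poly(n)$ on the abelian
groups of order $n=4p$, where $p$ is prime.
\end{theorem}

Their proof depends on the classification of Schur rings over
$\ZZ_2^2\times\ZZ_p$~\cite{EKP}, the CI-property of that group~\cite{KM}, the
algorithm of~\cite{EP}, the theory of generalized wreath products, and the
permutation group algorithms of Babai--Luks and Kantor. Later Ryabov~\cite{R},
again by analyzing Schur rings, showed that the Weisfeiler--Leman method
distinguishes nonisomorphic Cayley graphs over abelian groups of order~$4p$.

The proof below needs none of these results. It uses only polynomials over $\ZZ_p$,
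the orthogonality of characters of an abelian group, and the irreducibility of
cyclotomic polynomials. It treats cyclic and noncyclic groups alike, and the number
$4$ plays no role in it. Thus we obtain Theorem~\ref{t:4p} as the case $k=4$ of the
next statement.

\begin{theorem}\label{t:kp}
Fix an integer $k\ge1$. The Problems CRG and CGI admit algorithms of running time
$\poly(n)$ on the abelian groups of order $n=kp$, where $p$ is prime.
\end{theorem}

Here is the plan of the proof. For large $p$ we have $G=H\times\ZZ_p$ with $|H|=k$;
call the cosets of $H$ \emph{rows}. To build an isomorphism $\Cay(G,S)\to X$ without
knowing $S$, we try all images of the first three and the last $k$ rows, and choose
the images of the other rows greedily. The point is that a greedy choice is unique
up to an automorphism fixing the earlier rows, so it never has to be undone. This is
easy when all permutations of $\ZZ_p$ act as automorphisms
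(Section~\ref{s:deg}). In every other case, color refinement with two rows
individualized separates all the rows (Section~\ref{s:str}). The algorithm is given
in Section~\ref{s:alg}, and the theorem is deduced in Section~\ref{s:proof}.

The closest predecessor of this approach is the work of Kluge~\cite{K}, who showed
that color refinement labels a nontrivial circulant graph of prime order once two
vertices are individualized. Lemma~\ref{l:prime} is essentially his result. We prove
it from scratch, borrowing the use of the first nonzero power sum from M\"uller's
proof~\cite{M} of Burnside's theorem on groups of prime degree. Making irrevocable
choices guided by color refinement is an idea of Tinhofer~\cite{T}, and separating
eigenvalues by cyclotomic irreducibility goes back to Burnside. What we add is the
reduction to prime order in Theorem~\ref{t:rows} and the row-by-row construction.

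\section{Equitable partitions}

\subsection{Notation}
Groups are written additively, and maps are composed from right to left. For
$S\subseteq G$, the graph $\Cay(G,S)$ has vertex set $G$ and arcs $(g,g+s)$, where
$g\in G$ and $s\in S$. Until Section~\ref{s:proof},
\[
G=H\times\ZZ_p,\qquad H\text{ is abelian},\quad |H|=k,\quad p\ge k+3\text{ is prime}.
\]
The elements of $\ZZ_p$ are identified with $0,\dots,p-1$, and \emph{row} $x$ is the
set $H\times\{x\}$.

A \emph{frame} in a graph with vertex set $\Omega$ is an injective map
$r\colon H\to\Omega$. In a Cayley graph over $G$ we have the frames
$e_x\colon h\mapsto(h,x)$. Two frames are \emph{disjoint} if their images are. For
disjoint frames $r$ and $r'$, let $[r,r']$ be the permutation of $\Omega$ that
exchanges $r(h)$ with $r'(h)$ for every $h\in H$ and fixes all other vertices.

\subsection{Main definitions}
A partition $\pi$ of the vertex set of a graph is \emph{equitable} if, for every
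class $C$, the number of out-neighbors in $C$ of a vertex depends only on the class
of that vertex. For a field $F$, let $F(\pi)$ be the space of $F$-valued functions
that are constant on each class. It contains the constants and is closed under
pointwise multiplication.

The \emph{adjacency operator} $A$ is given by $(Af)(u)=\sum_v f(v)$, where $v$ runs
over the out-neighbors of $u$. Applying $A$ to the indicator functions of the
classes, we see that $F(\pi)$ is $A$-invariant whenever $\pi$ is equitable, and that
the converse holds for $F=\CC$.

\subsection{Color refinement}
Fix an ordering of $H$. Given disjoint frames $r,r'$ in a graph, give their vertices
the colors $1,\dots,2k$ in order, and all other vertices the color~$0$. Replace the
color of each vertex by the pair consisting of that color and the sorted list of
colors of its out-neighbors, and number the resulting pairs lexicographically.
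Repeat until no color class splits. This takes polynomial time and yields a coloring
$c_{r,r'}$ with two evident properties:
\begin{enumerate}
\item[(C1)] the color classes form an equitable partition in which each vertex of
$r$ and $r'$ is a singleton;
\item[(C2)] $c_{\varphi r,\varphi r'}\circ\varphi=c_{r,r'}$ for every graph
isomorphism $\varphi$.
\end{enumerate}

\section{Degenerate Cayley graphs}\label{s:deg}

Call a set $T\subseteq\ZZ_p$ \emph{trivial} if it contains all or none of the
nonzero elements. Call $S\subseteq G$ \emph{degenerate} if all the sets
\[
S_h=\{s\in\ZZ_p:\ (h,s)\in S\},\qquad h\in H,
\]
are trivial.

\begin{lemma}\label{l:deg}
Let $X=\Cay(G,S)$ with $S$ degenerate, and let $1\le j<p-k$. Consider the frames $r$
disjoint from $e_0,\dots,e_{j-1}$ such that $[e_0,r]\in\Aut(X)$. Then $e_j$ is one of
them, and each of them equals $\gamma e_j$ for some $\gamma\in\Aut(X)$ fixing the
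rows $0,\dots,j-1$ pointwise.
\end{lemma}

\begin{proof}
Whether there is an arc from $(h,x)$ to $(h',y)$ depends only on $h'-h$ and on
whether $x=y$. Hence $[e_x,e_y]\in\Aut(X)$ for all $x\ne y$, which gives the first
assertion.

A frame $r$ as in the statement meets at most $k$ rows. Since $p-j>k$, it is
disjoint from some $e_i$ with $i\ge j$. Then
\[
[e_i,r]=[e_0,e_i]\,[e_0,r]\,[e_0,e_i]\in\Aut(X).
\]
Take $\gamma=[e_i,r]\,[e_j,e_i]$, omitting the second factor if $i=j$.
\end{proof}

\section{Structure of nondegenerate Cayley graphs}\label{s:str}

\subsection{Graphs of prime order}
The following lemma holds for every prime~$p$; cf.~\cite{K}.

\begin{lemma}\label{l:prime}
Let $T\subseteq\ZZ_p$ be nontrivial, and let $\rho$ be an equitable partition of
$\Cay(\ZZ_p,T)$ having two distinct singleton classes $\{a\}$ and $\{b\}$. Then all
classes of $\rho$ are singletons.
\end{lemma}

\begin{proof}
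The partition stays equitable if we delete the loops or pass to the complementary
graph. So we may assume that $0\notin T$ and $1\le|T|\le(p-1)/2$; in particular,
$p\ge3$. We work over the field $F=\ZZ_p$ and identify functions $F\to F$ with
polynomials of degree less than $p$. Let $D$ be the set of degrees of the
nonconstant members of $F(\rho)$. A polynomial of degree one is injective, so it
suffices to show that $1\in D$.

Put $\sigma_i=\sum_{t\in T}t^i$. The Vandermonde matrix $(t^i)$, with $t\in T$ and
$1\le i\le|T|$, is nonsingular. Hence there is a least $m\ge1$ with $\sigma_m\ne0$,
and $m\le|T|$. Thus $2m<p$. We need three facts.
\begin{enumerate}
\item[(i)] \emph{If $d\in D$ and $d>m$, then $d-m\in D$.} Indeed, $F(\rho)$ is
invariant under $N=A-|T|\cdot\mathrm{id}$, and
\[
Nx^d=\sum_{t\in T}\bigl((x+t)^d-x^d\bigr)=\sum_{i=m}^d\binom di\sigma_i\,x^{d-i}.
\]
As $\binom dm\sigma_m\ne0$ for $m\le d<p$, the operator $N$ takes a polynomial of
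such a degree $d$ to one of degree exactly $d-m$.
\item[(ii)] \emph{If $d,d'\in D$ and $d+d'<p$, then $d+d'\in D$.} This holds because
$F(\rho)$ is closed under multiplication.
\item[(iii)] \emph{Both $p-1$ and $p-2$ lie in $D$.} The indicator functions
$1-(x-a)^{p-1}$ and $1-(x-b)^{p-1}$ belong to $F(\rho)$, and their difference has
leading term $(b-a)x^{p-2}$.
\end{enumerate}
Let $\overline D$ be the image of $D$ in $\ZZ_m$. By (i), the representative in
$\{1,\dots,m\}$ of any element of $\overline D$ lies in $D$. Since $2m<p$, it follows
from (ii) that $\overline D$ is closed under addition, and so is a subgroup of
$\ZZ_m$. By (iii) it contains the residue of $(p-1)-(p-2)=1$. Therefore $1\in D$.
\end{proof}

\subsection{Reduction to prime order}
We now pass from $\ZZ_p$ to $G$ by means of the characters of~$H$.

\begin{theorem}\label{t:rows}
Let $S\subseteq G$ be nondegenerate, and let $\pi$ be an equitable partition of
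$\Cay(G,S)$ in which all vertices of two distinct rows are singletons. Then any two
vertices in one class of $\pi$ lie in the same row, and have the same in-neighbors
and the same out-neighbors outside that row.
\end{theorem}

\begin{proof}
After a translation, the two rows are $0$ and $b\ne0$. For a complex character
$\chi$ of $H$ and a function $f\colon\ZZ_p\to\CC$, let $\chi\otimes f$ be the function
$(h,x)\mapsto\chi(h)f(x)$. Set
\[
V_\chi=\{f:\ \chi\otimes f\in\CC(\pi)\},\qquad
a_\chi(z)=\sum_{(h,s)\in S}\chi(h)z^s,
\]
so that $\deg a_\chi<p$. If $\tau$ is the shift $(\tau f)(x)=f(x+1)$, then
\[
A(\chi\otimes f)=\chi\otimes a_\chi(\tau)f.
\]
Hence the space $V_\chi$ is invariant under $a_\chi(\tau)$. We claim that for
every~$\chi$,
\begin{equation}\label{e:alt}
a_\chi\text{ is a constant polynomial}\qquad\text{or}\qquad\chi\otimes1\in\CC(\pi).
\end{equation}

Suppose that $a_\chi$ is not constant. Its coefficients lie in the $k$th cyclotomic
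field $\QQ(\zeta_k)$. The polynomial $1+z+\dots+z^{p-1}$ is irreducible over this
field, because $p\nmid k$ and so $[\QQ(\zeta_{kp}):\QQ(\zeta_k)]=p-1$. Consequently
$a_\chi(\omega)\ne a_\chi(1)$ for every $p$th root of unity $\omega\ne1$: otherwise
$a_\chi(z)-a_\chi(1)$ would vanish at all $p$th roots of unity, although its degree
is less than~$p$.

The functions $f_\omega(x)=\omega^x$, where $\omega^p=1$, are eigenvectors of
$a_\chi(\tau)$ with eigenvalues $a_\chi(\omega)$. Their sum vanishes outside $0$, so
it lies in $V_\chi$, the vertices of row $0$ being singletons. The operator
$\prod_{\omega\ne1}\bigl(a_\chi(\tau)-a_\chi(\omega)\bigr)$ takes this sum to a
nonzero multiple of $f_1=1$. Thus $1\in V_\chi$, which proves~\eqref{e:alt}.

Let $\rho$ be the finest partition of $\ZZ_p$ in which $x$ and $y$ share a class
whenever some class of $\pi$ meets both row $x$ and row $y$. Then $\{0\}$ and $\{b\}$
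are classes of $\rho$, and $\CC(\rho)=V_1$, where $1$ is the trivial character. The
space $V_1$ is invariant under every $a_\chi(\tau)$. In the first case
of~\eqref{e:alt} this operator is a scalar. In the second case $\CC(\pi)$ contains
$\chi\otimes1$ and its pointwise inverse, whence $V_1=V_\chi$. It follows that, for
each $h\in H$, the space $\CC(\rho)$ is invariant under
\[
\frac1k\sum_\chi\overline{\chi(h)}\,a_\chi(\tau)=\sum_{s\in S_h}\tau^s,
\]
which is the adjacency operator of $\Cay(\ZZ_p,S_h)$. So $\rho$ is equitable for all
these graphs. Some $S_h$ is nontrivial, and Lemma~\ref{l:prime} shows that $\rho$
consists of singletons. In other words, each class of $\pi$ lies in one row.

Finally, let $(h,x)$ and $(h',x)$ share a class of $\pi$. For $s\ne0$ put
$R_s=\{t\in H:(t,s)\in S\}$. The coefficient of $z^s$ in $a_\chi$ is
$\sum_{t\in R_s}\chi(t)$. By~\eqref{e:alt}, this coefficient is zero or
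$\chi(h)=\chi(h')$. In either case
\[
\sum_{t\in R_s}\chi(t+h-h')=\sum_{t\in R_s}\chi(t).
\]
As this holds for all $\chi$, we get $R_s+h-h'=R_s$. The out-neighbors of $(h,x)$ in
row $x+s$ have first coordinates $h+R_s=h'+R_s$, and its in-neighbors in row $x-s$
have first coordinates $h-R_s=h'-R_s$. They are therefore the same as those
of~$(h',x)$.
\end{proof}

This gives a counterpart of Lemma~\ref{l:deg}. For frames $r,r'$ in a graph, write
$r\approx r'$ if $r(h)\mapsto r'(h)$ is an isomorphism between the subgraphs induced
on their images.

\begin{corollary}\label{c:nondeg}
Let $X=\Cay(G,S)$ with $S$ nondegenerate, and let $3\le j<p$. Consider the frames $r$
such that
\[
r\approx e_2\qquad\text{and}\qquad
c_{e_{j-2},e_{j-1}}\circ r=c_{e_0,e_1}\circ e_2.
\]
Then $e_j$ is one of them, and each of them equals $\gamma e_j$ for some
$\gamma\in\Aut(X)$ fixing all vertices outside row~$j$.
\end{corollary}

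\begin{proof}
Translation by $(0,j-2)$ is an automorphism taking $e_0,e_1,e_2$ to
$e_{j-2},e_{j-1},e_j$. By (C2), the frame $e_j$ satisfies both conditions.

Let $r$ satisfy them too. Then $r(h)$ and $e_j(h)$ have the same color in
$c_{e_{j-2},e_{j-1}}$. By (C1) and Theorem~\ref{t:rows}, the vertex $r(h)$ lies in
row $j$ and has the same in- and out-neighbors outside that row as $e_j(h)$. Let
$\gamma$ be the permutation that takes each $e_j(h)$ to $r(h)$ and fixes the other
rows pointwise. By the preceding sentence it preserves the arcs with exactly one end
in row $j$. It preserves the arcs inside row $j$ because $r\approx e_2\approx e_j$.
Hence $\gamma\in\Aut(X)$.
\end{proof}

\section{Finding a representative set of bijections}\label{s:alg}

Let $X$ be a graph on a set $\Omega$ of $n=kp$ vertices. Call a set $B$ of bijections
$G\to\Omega$ \emph{representative} if it contains an isomorphism $\Cay(G,S)\to X$ for
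every $S\subseteq G$ for which one exists.

\subsection{The main algorithm}
Given frames $r_0,\dots,r_{j-1}$ in $X$ with $j\ge3$, we use one of two rules to
select the next frame~$r$:
\begin{enumerate}
\item[(A)] $[r_0,r]\in\Aut(X)$;
\item[(B)] $r\approx r_2$ and $c_{r_{j-2},r_{j-1}}\circ r=c_{r_0,r_1}\circ r_2$.
\end{enumerate}
\medskip

\centerline{\textbf{Row Algorithm.}}\medskip

\noindent\textbf{Input:} the group $G=H\times\ZZ_p$ and the graph $X$.

\noindent\textbf{Output:} a representative set $B$.\medskip

\noindent\textbf{Step 1.} Start with $B=\varnothing$. Run Steps 2 and 3 once for each
choice of a triple $(r_0,r_1,r_2)$ of pairwise disjoint frames and of a rule, (A)
or~(B). Then output~$B$.\medskip

\noindent\textbf{Step 2.} For $j=3,\dots,p-k-1$ in turn, let $r_j$ be any one frame
that is disjoint from $r_0,\dots,r_{j-1}$ and satisfies the rule. If there is none,
abandon this run.\medskip

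\noindent\textbf{Step 3.} Add to $B$ all bijections $\varphi\colon G\to\Omega$ such
that $\varphi e_i=r_i$ for $0\le i\le p-k-1$.

\subsection{Analysis of the running time}
We make no attempt to optimize the exponent or the constant.

\begin{lemma}\label{l:time}
For fixed $k$, the Row Algorithm runs in time $\poly(n)$.
\end{lemma}

\begin{proof}
There are at most $n^k$ frames, and so at most $2n^{3k}$ runs. In one run, Step~2
tests at most $pn^k$ frames, each in polynomial time. At Step~3 only $k$ rows remain
unassigned, so $(k^2)!$ bijections are added.
\end{proof}

\subsection{The correctness of the algorithm}
The arbitrary choices at Step~2 do no harm.

\begin{theorem}\label{t:correct}
The output of the Row Algorithm is a representative set.
\end{theorem}

\begin{proof}
Let $\psi\colon\Cay(G,S)\to X$ be an isomorphism. Consider the run that starts with
$r_i=\psi e_i$ for $i=0,1,2$, and uses rule (A) if $S$ is degenerate and rule (B)
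otherwise. We show by induction on $j=2,\dots,p-k-1$ that $r_j$ gets defined and that
\begin{equation}\label{e:ind}
\varphi_je_i=r_i\quad(0\le i\le j)
\end{equation}
for some isomorphism $\varphi_j\colon\Cay(G,S)\to X$.

For $j=2$ take $\varphi_2=\psi$. Let $j\ge3$. In view of (C2), both rules are
invariant under isomorphisms. So we may identify $X$ with $\Cay(G,S)$ through
$\varphi_{j-1}$, and then $r_i=e_i$ for $i<j$. Apply Lemma~\ref{l:deg} for rule (A),
or Corollary~\ref{c:nondeg} for rule (B). The frame $e_j$ is eligible at Step~2, so
the run is not abandoned. Whichever frame $r_j$ is selected, it equals $\gamma e_j$
for an automorphism $\gamma$ fixing the rows $0,\dots,j-1$ pointwise. Thus
$\varphi_j=\gamma$ satisfies~\eqref{e:ind}.

The isomorphism $\varphi_{p-k-1}$ is then added to $B$ at Step~3.
\end{proof}

\section{Proof of Theorem~\ref{t:kp}}\label{s:proof}

Let $G$ be an abelian group of order $n=kp$. We may assume that $X$ has $n$ vertices.
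If $p<k+3$, then $n$ is bounded and exhaustive search solves both problems. Otherwise
$p\nmid k$, and the multiplication table gives us the subgroup $H=\{g\in G:kg=0\}$,
an element of order $p$, and hence a decomposition $G=H\times\ZZ_p$.

By Lemma~\ref{l:time} and Theorem~\ref{t:correct}, a representative set $B$ can be
found in time $\poly(n)$. For $\varphi\in B$ put
\[
S(\varphi)=\{g\in G:\ (\varphi(0),\varphi(g))\text{ is an arc of }X\}.
\]
This is the only set $S$ for which $\varphi$ can be an isomorphism $\Cay(G,S)\to X$.
Test whether it is one, and delete $\varphi$ from $B$ if it is not. The sets
$S(\varphi)$ that remain are exactly the sets $S\subseteq G$ with $\Cay(G,S)\cong X$.
To solve the Problem CGI, check whether the connection set of $Y$ is among them.

The maps $\varphi^{-1}$, for the remaining $\varphi\in B$, are Cayley representations
of $X$, and every equivalence class contains one of them. The representations
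$\varphi^{-1}$ and $\psi^{-1}$ are equivalent if and only if
$\alpha(S(\varphi))=S(\psi)$ for some $\alpha\in\Aut(G)$. This can be checked in time
$\poly(n)$ by listing the group $\Aut(G)=\Aut(H)\times\Aut(\ZZ_p)$, which has fewer
than $k!\,p$ elements. Keeping one representation from each class solves the
Problem CRG.\qed

\begin{thebibliography}{9}

\bibitem{EKP}
S.~Evdokimov, I.~Kov\'acs, and I.~Ponomarenko, \emph{On schurity of finite abelian
groups}, Commun. Algebra, \textbf{44}, No.~1, 101--117 (2016).

\bibitem{EP}
S.~Evdokimov and I.~Ponomarenko, \emph{Circulant graphs: recognizing and isomorphism
testing in polynomial time}, St. Petersburg Math. J., \textbf{15}, 813--835 (2004).

\bibitem{K}
L.~Kluge, \emph{Combinatorial refinement on circulant graphs},
\texttt{arXiv:2204.01054} (2022).

\bibitem{KM}
I.~Kov\'acs and M.~Muzychuk, \emph{The group $\ZZ_p^2\times\ZZ_q$ is a CI-group},
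Commun. Algebra, \textbf{37}, No.~10, 3500--3515 (2009).

\bibitem{M}
P.~M\"uller, \emph{Permutation groups of prime degree, a quick proof of Burnside's
theorem}, Arch. Math., \textbf{85}, 15--17 (2005); \texttt{arXiv:math/0310200}.

\bibitem{MT}
M.~Muzychuk and G.~Tinhofer, \emph{Recognizing circulant graphs of prime order in
polynomial time}, Electron. J. Combin., \textbf{5}, R25 (1998).

\bibitem{NP}
R.~Nedela and I.~Ponomarenko, \emph{Recognizing and testing isomorphism of Cayley
graphs over an abelian group of order $4p$ in polynomial time},
\texttt{arXiv:1706.06145} (2017).

\bibitem{R}
G.~Ryabov, \emph{Separability of Schur rings over an abelian group of order $4p$},
J. Math. Sci. (N.Y.), \textbf{243}, No.~4, 624--632 (2019).

\bibitem{T}
G.~Tinhofer, \emph{A note on compact graphs}, Discrete Appl. Math., \textbf{30},
253--264 (1991).

\end{thebibliography}
\end{document}
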